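\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,thm-restate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\III}{\mathrm{III}^8}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Cancelling singular fibers of stable maps of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Overview}

The topology of a manifold forces its generic maps to have singular fibers. For maps from a 3-manifold to the plane, Costantino and Thurston \cite{CT} and Gromov \cite{Gr} showed that the simplicial volume bounds the number of singular fibers of codimension two from below. One dimension up, Saeki \cite{Sa1} classified the singular fibers of stable maps from orientable 4-manifolds to 3-manifolds. Saeki and Yamamoto \cite{SY} then found that one type in this list, called $\III$, detects the signature: each such fiber has a sign, and the signs add up to $\sigma(M)$.

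They asked whether this is the only constraint \cite[Remark 7.4]{SY}. That is, if $n_+-n_-=\sigma(M)$, does $M$ have a stable map with exactly $n_+$ positive and $n_-$ negative fibers of type $\III$? Examples with a single such fiber are given in \cite{Sa1,Sa2}, but to our knowledge the question has remained open. Our main theorem answers it affirmatively, for every target and in every homotopy class.

\begin{restatable}{theorem}{realization}\label{thm:realization}
Let $M$ be a closed, connected, oriented, smooth 4-manifold, and let $n_+,n_-\geq 0$ be integers with $n_+-n_-=\sigma(M)$. Every map from $M$ to a 3-manifold is homotopic to a stable map with exactly $n_+$ positive and $n_-$ negative fibers of type $\III$.
\end{restatable}

In particular, the lower bound of Saeki and Yamamoto is always attained, and so this count cannot distinguish smooth structures.

\begin{restatable}{corollary}{minimum}\label{cor:minimum}
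The least number of fibers of type $\III$ of a stable map $M\to\R^3$ is $|\sigma(M)|$. In particular, $M$ has a stable map with no such fiber if and only if $\sigma(M)=0$.
\end{restatable}

Theorem \ref{thm:realization} is deduced from the following analogue of the Whitney trick. It needs no hypothesis on the fundamental group and no stabilization of $M$.

\begin{restatable}{theorem}{cancellation}\label{thm:cancellation}
Let $f\colon M\to N$ be a stable map from a closed, connected, oriented 4-manifold to a 3-manifold, having a positive and a negative fiber of type $\III$. Then $f$ is homotopic to a stable map with one fewer fiber of each sign.
\end{restatable}

Over a thin neighborhood of an arc in $N$, the map $f$ is a disk of functions on a surface, so the problem becomes one of contracting a loop of functions. Two-parameter families of functions on surfaces were studied by Hatcher and Thurston \cite{HT}, for whom a fiber of type $\III$ appears as a triangle of curves on a torus. Gay \cite{Ga} uses families of functions on a surface to construct 4-manifolds. The triangle is also the source of the central charge in the extended groupoids of \cite{FG,BK}, where its centrality is one of the defining relations. Here we must prove, without passing through any further triangle, that triangles on two different handles give the same loop. This is Proposition \ref{prop:loop}. Its proof is modeled on the use of handle slides in Kirby calculus to move a blow-up from one handle to another.

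\section{Fibers of type $\III$}

All manifolds and maps are smooth, and $N$ has no boundary. Stable maps $M^4\to N^3$ are open and dense \cite{Ma}. The singular set of a stable map is a closed surface in $M$. Its image consists of fold surfaces, together with curves and points where these meet or degenerate. At most three singular points lie over any point of $N$. Throughout, a \textbf{fiber} of a map, or a \textbf{level} of a function, means a connected component of a point preimage.

A fiber has \textbf{type $\III$} if it contains exactly three singular points, these are indefinite folds whose fold surfaces are in general position, and the fiber is a union of three embedded circles, each two of which cross at one of these points. The three fold surfaces cut a neighborhood of the image point into eight octants. Over these octants, the nearby regular fibers consist alternately of one and of two circles.

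The sign of such a fiber is defined in \cite{SY} by comparing the cyclic order of its singular points with the directions of the fold surfaces. We use only the following properties. The sign is preserved by equivalences of germs along the fiber that preserve the orientation of $M$, and it changes when that orientation is reversed. Under a small perturbation of the map, the fiber persists with the same sign.

\begin{theorem}[Saeki and Yamamoto \cite{SY}]\label{thm:SY}
For a stable map from a closed oriented 4-manifold $M$ to a 3-manifold, the signs of the fibers of type $\III$ add up to $\sigma(M)$.
\end{theorem}

A level of a function on a surface has \textbf{type $\III$} if it contains exactly three critical points, all nondegenerate saddles, and is a union of three circles as above. For a map of the form $(u,p)\mapsto(u,h_u(p))$, a fiber of type $\III$ is a level of type $\III$ of some $h_u$.

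We will use one model throughout. On the torus $T=\R^2/(2\pi\mathbb{Z})^2$, let
\[
F(x,y)=1+\cos x+\cos y+\cos(x+y)=4\cos\tfrac x2\,\cos\tfrac y2\,\cos\tfrac{x+y}2 .
\]
This Morse function has a maximum of value $4$, two minima of value $-1/2$, and three saddles $p_1=(\pi,0)$, $p_2=(0,\pi)$, $p_3=(\pi,\pi)$ of value $0$. Its zero set is the union of the circles $x=\pi$, $y=\pi$ and $x+y=\pi$, and has type $\III$.

Choose functions $\beta_j\geq0$, invariant under $(x,y)\mapsto(-x,-y)$, such that $\beta_j=1$ near $p_j$ and $\beta_j$ is supported in a very small disk about $p_j$ inside $\{|F|<1/8\}$. Let $\Pi\subset\R^3$ be the plane $v_1+v_2+v_3=0$, and for $v\in\Pi$ put
\[
F_v=F+v_1\beta_1+v_2\beta_2+v_3\beta_3 .
\]
Fix $\varepsilon>0$ so small that $F_v$ has the same critical points as $F$ whenever $|v|\leq\varepsilon$. The saddle values of $F_v$ are $v_1,v_2,v_3$, so the \textbf{model map} $(v,p)\mapsto(v,F_v(p))$ has a fiber of type $\III$ over the origin. Let $V\subset\Pi$ be the circle $|v|=\varepsilon$, with a fixed orientation.

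Our annuli always have one boundary circle designated as the top and the other as the bottom. An annulus is a \textbf{wall} for a function $h$ if the minimum of $h$ on the top exceeds the maximum of $h$ on the bottom. No level of $h$ meets both boundary circles of a wall.

Let $v^1,v^2\in V$ be the positive multiples of $(2,-1,-1)$ and $(-1,2,-1)$. The function $F_{v^1}$ is positive on $y=0$ and nonpositive on $y=\pi$, and $F_{v^2}$ is positive on $x=0$ and nonpositive on $x=\pi$. Thus, for a small fixed $\delta>0$,
\[
B=\{\delta\leq y\leq\pi-\delta\}\quad\text{and}\quad B'=\{-\pi+\delta\leq y\leq-\delta\}
\]
are walls for $F_{v^1}$, with tops $y=\delta$ and $y=-\delta$. Likewise $C=\{\delta\leq x\leq\pi-\delta\}$, with top $x=\delta$, is a wall for $F_{v^2}$.

\section{The space of safe functions}

Let $\Sigma$ be a compact, connected, oriented surface of genus two. Fix a closed collar of $\partial\Sigma$ and a function $h_0$ on $\Sigma$ for which the collar is a union of regular level circles. Let $\cF$ be the affine space of smooth functions that agree with $h_0$ on the collar. All annuli and subsurfaces below are disjoint from the collar.

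Call $h\in\cF$ \textbf{safe} if no function in some neighborhood of $h$ in $C^\infty(\Sigma)$ has a level of type $\III$. The safe functions form an open subset $\cG\subset\cF$. We say that a function is \textbf{simple along} a circle if it has no critical point on the circle, and its restriction to the circle has exactly two critical points, both nondegenerate. The following is our only criterion for safety.

\begin{lemma}\label{lem:safe}
Let $h\in\cF$ and $0\leq k\leq2$. Suppose that $\Sigma$ contains $2-k$ disjoint walls for $h$ whose union does not separate, and $k$ disjoint subsurfaces of genus one which miss these walls. Suppose that on each of these subsurfaces $h$ is Morse, has no three saddles with the same value, and is simple along every boundary circle. Then $h$ is safe.
\end{lemma}

\begin{proof}
The hypotheses are open, so it suffices to show that a function satisfying them has no level $\Gamma$ of type $\III$. Such a level misses one boundary circle of each wall. Cutting along these circles gives a connected surface of genus $k$ which contains $\Gamma$ and the $k$ subsurfaces. These subsurfaces account for all of its genus. Hence each of their boundary circles separates it, and the remaining pieces are planar.

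Each of these circles meets $\Gamma$ in at most two points, which are not vertices. Any two vertices of $\Gamma$ are joined by four edge-disjoint paths, so all three vertices lie in one piece $R$. By the hypothesis on saddles, $R$ is one of the planar pieces. The part of $\Gamma$ beyond a given boundary circle of $R$ is empty or is an arc in one edge. Cap off each circle with a disk, and replace the arc beyond it by an arc across the disk. This embeds $\Gamma$ in a planar surface without changing it near its vertices. We obtain two closed curves in a planar surface that cross exactly once, which is impossible.
\end{proof}

A \textbf{block} is an orientation-preserving embedding $\iota\colon T^\circ\to\Sigma$, where $T^\circ$ is obtained from $T$ by removing finitely many open disks with disjoint closures, and $F_v$ is simple along the boundary of each disk for every $v\in V$. Note that a round disk about a regular point of $F$ has this property if its radius is small. The required radius is uniform on compact sets of regular points. We do not distinguish a block from its image when speaking of disjointness. A block \textbf{carries} an annulus in $T^\circ$ to an annulus in $\Sigma$ if it maps the one onto the other, top to top.

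A \textbf{frame} is a pair of disjoint objects, each an annulus or a block, such that the union of the annuli does not separate $\Sigma$. Suppose that a frame has $k$ blocks $\iota_l$. A family \textbf{adapted} to it is a continuous map $V^k\to\cF$ whose value $h$ at $(w_1,\dots,w_k)$ has the annuli of the frame as walls, and for which each $h\circ\iota_l-F_{w_l}$ is constant. Adapted families exist, since the conditions concern disjoint subsets of $\Sigma$. The conditions are convex, so any two adapted families are joined by a linear homotopy through adapted families. By Lemma \ref{lem:safe}, they all lie in $\cG$. When $k=0$, we write $\cU(A,A')\subset\cG$ for the convex set of functions having $A$ and $A'$ as walls.

Let $E$ be an annulus or a block, and suppose that the complement of $E$ and the collar has a component of genus one. Cap off this component with closed disks, called \textbf{holes}, to obtain a closed torus $T_E$. Any block disjoint from $E$ extends to a diffeomorphism $T\to T_E$, because its complement in $T_E$ is a union of disks. Conversely, we can produce blocks from diffeomorphisms.

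\begin{lemma}\label{lem:gather}
Let $\psi\colon T\to T_E$ be an orientation-preserving diffeomorphism. Let $K$ be one of $B\cup C$, $B'\cup C$ and $B\cup B'\cup C$, and suppose that $\psi(K)$ misses the holes. Then $\psi$ is isotopic relative to $K$ to an extension of a block which is disjoint from $E$ and whose domain contains $K$. In the first two cases the block can be chosen with a single boundary circle.
\end{lemma}

\begin{proof}
The complement of $K$ is one open disk in the first two cases, and two open disks in the third. In each of these, choose a small round disk about a regular point of $F$. By an isotopy supported away from $K$, expand the round disks until their images contain all of the holes in their interiors. Now restrict to the complement of the round disks.
\end{proof}

The next lemma says that a block may be isotoped across the holes.

\begin{lemma}\label{lem:isotopy}
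Let $(\iota_0,E)$ and $(\iota_1,E)$ be frames in which $\iota_0$ and $\iota_1$ are blocks. Suppose that they have extensions $\psi_0,\psi_1\colon T\to T_E$ joined by an isotopy $\psi_t$. Let $K$ be a compact subset of both domains such that $\psi_t(K)$ does not depend on $t$. Then families adapted to the two frames are homotopic in $\cG$, through families adapted to frames $(\iota,E)$ in which $\iota$ agrees on $K$ with some $\psi_t$.
\end{lemma}

\begin{proof}
The paths $t\mapsto\psi_t(p)$, for $p$ a critical point of $F$, have images of measure zero. In the interior of each hole, choose a point $q_m$ which lies on none of them. Let $T^\circ_t$ be the complement of the open round disks of radius $r$ about the points $\psi_t^{-1}(q_m)$. For small $r$ and all $t$, the closed disks are disjoint and miss $K$, and every $F_v$ is simple along their boundaries. We may also assume that $T^\circ_0$ and $T^\circ_1$ contain the domains of $\iota_0$ and $\iota_1$.

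Each $q_m$ has a neighborhood $O_m$ which misses $\psi_t(T^\circ_t)$ for all $t$. Choose a diffeomorphism $\kappa$ of $T_E$, supported near the holes and equal to the identity on the images of $\iota_0$ and $\iota_1$, such that $\kappa(O_m)$ contains a neighborhood of the $m$th hole. The restrictions $\kappa\psi_t|_{T^\circ_t}$ are then blocks disjoint from $E$. They agree with $\psi_t$ on $K$, and for $t=0,1$ they extend $\iota_0$ and $\iota_1$.

The functions $F_v\circ(\kappa\psi_t)^{-1}$ are defined on all of $T_E$. Using a fixed cutoff near the holes, combine them with the required functions on $E$ and on the collar. This gives adapted families which depend continuously on $t$. At $t=0,1$ they are adapted to the two given frames, and linear homotopies finish the proof.
\end{proof}

\section{Loops of safe functions}

A family adapted to a frame with two blocks is a map of the torus $V\times V$ into $\cG$. The goal of this section is to show that its two circle factors represent the same element of the fundamental group.

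Fix disjoint annuli $A_1,A_2,A_3$ in $\Sigma$ whose tops bound a pair of pants $P$ lying outside the annuli. Assume that no two of the annuli together separate $\Sigma$. Let
\[
\cB=\cU(A_1,A_2)\cup\cU(A_1,A_3)\cup\cU(A_2,A_3)\subset\cG .
\]
This set is star-shaped about any function having all three annuli as walls. We may therefore use it as a base point, and write $\pi_1(\cG,\cB)$ for the resulting group.

For $i\neq j$, an \textbf{$(i,j)$-loop} is a family $V\to\cG$ adapted to a frame $(\iota,A_j)$ in which $\iota$ carries $B$ to $A_i$. Its value at $v^1$ lies in $\cU(A_i,A_j)$, so it defines an element of $\pi_1(\cG,\cB)$. We will show that all of these elements coincide. We first see that the choice of block matters only up to twisting.

\begin{lemma}\label{lem:twist}
Let $(A,E)$ be a frame of two annuli, and let $\iota,\iota'$ be blocks disjoint from $E$ which carry $B$ to $A$. Let $\tau$ be a Dehn twist supported in the interior of $A$, or of an annulus in $\Sigma$ that is disjoint from $A$ and $E$ and parallel to $A$ in $T_E$. Then for some integer $n$, the loops adapted to $(\tau^n\iota,E)$ and $(\iota',E)$ are homotopic in $\cG$, with the value at $v^1$ remaining in $\cU(A,E)$.
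\end{lemma}

\begin{proof}
Extensions of $\iota$ and $\iota'$ differ by an orientation-preserving diffeomorphism of the torus $T_E$ that preserves $A$, its top and its bottom. Such a diffeomorphism is isotopic, through diffeomorphisms of the same kind, to a power of $\tau$. Apply Lemma \ref{lem:isotopy} with $K=B$.
\end{proof}

Let $\{i,j,k\}=\{1,2,3\}$. In the torus $T_{A_i}$, the annuli $A_j$ and $A_k$ are essential and parallel, and their tops face each other across the union of $P$ and one hole. Hence there is an orientation-preserving diffeomorphism $T\to T_{A_i}$ taking $B$ to $A_j$ and $B'$ to $A_k$, top to top, and taking $C$ off the holes. Lemma \ref{lem:gather} gives a block $\theta$, disjoint from $A_i$, whose domain contains $B\cup B'\cup C$ and which carries $B$ to $A_j$ and $B'$ to $A_k$. We use this block in both of the next two lemmas.

\begin{lemma}\label{lem:switch}
Some $(j,i)$-loop is also a $(k,i)$-loop.
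\end{lemma}

\begin{proof}
A loop adapted to $(\theta,A_i)$ is a $(j,i)$-loop. The involution $(x,y)\mapsto(-x,-y)$ preserves the orientation of $T$ and every $F_v$, and it exchanges $B$ and $B'$. Precomposing $\theta$ with it exhibits the same loop as a $(k,i)$-loop.
\end{proof}

\begin{lemma}\label{lem:slide}
All $(i,j)$-loops and all $(i,k)$-loops represent the same element of $\pi_1(\cG,\cB)$.
\end{lemma}

\begin{proof}
We first find one loop of each kind with the same class. Put $Z=\theta(C)$. This annulus is essential in $T_{A_i}$, so $\cB'=\cU(A_i,Z)$ is a convex subset of $\cG$, which will serve as a second base point. Fix an arc $J\subset V$ from $v^1$ to $v^2$. Restricting a family adapted to $(\theta,A_i)$ to $J$ gives a path $e$ in $\cG$ from $\cB$ to $\cB'$.

Apply Lemma \ref{lem:gather} to an extension of $\theta$, with $K=B\cup C$. We obtain a block $\theta_j$ with one boundary circle, which misses $A_i$ and carries $B$ to $A_j$ and $C$ to $Z$. By Lemma \ref{lem:isotopy}, the path over $J$ given by $(\theta_j,A_i)$ is homotopic to $e$, with its ends remaining in $\cU(A_i,A_j)\subset\cB$ and in $\cB'$.

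The complement of $\theta_j$ has genus one and contains $A_i$ as a nonseparating annulus. By Lemma \ref{lem:gather}, it contains a block $\eta_j$ that carries $B$ to $A_i$. Take a family adapted to $(\eta_j,\theta_j)$ and restrict it to the cylinder $V\times J$.
\begin{itemize}
\item Along $V\times\{v^1\}$ the annulus $A_j$ is a wall, so we see an $(i,j)$-loop $\lambda_j$.
\item Along $V\times\{v^2\}$ the annulus $Z$ is a wall, so we see a loop $\nu_j$ adapted to $(\eta_j,Z)$ and based in $\cB'$.
\item Along $\{v^1\}\times J$ the annulus $A_i$ is a wall, so we see a path given by $(\theta_j,A_i)$.
\end{itemize}
It follows that $\lambda_j=e\,\nu_j\,e^{-1}$ in $\pi_1(\cG,\cB)$.

Repeat this with $B'\cup C$ in place of $B\cup C$. We obtain a block $\theta_k$ carrying $B'$ to $A_k$ and $C$ to $Z$, a block $\eta_k$ disjoint from it carrying $B$ to $A_i$, and an $(i,k)$-loop $\lambda_k$ with $\lambda_k=e\,\nu_k\,e^{-1}$. Here $e$ is the same path as before, and $\nu_k$ is adapted to $(\eta_k,Z)$. We are free to compose $\eta_k$ with any power of a Dehn twist supported in $A_i$. By Lemma \ref{lem:twist} with $E=Z$, we may do this so that $\nu_k=\nu_j$ in $\pi_1(\cG,\cB')$. Thus $\lambda_j=\lambda_k$.

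Now let $\tau$ be a Dehn twist supported in the interior of $A_j$. It acts on functions by $h\mapsto h\circ\tau^{-1}$, preserving $\cG$ and $\cB$, and so it acts on $\pi_1(\cG,\cB)$. It takes $\lambda_j$ to another loop adapted to $(\eta_j,A_j)$, and therefore fixes its class. Hence
\[
\tau^n\lambda_k=\tau^n\lambda_j=\lambda_j\qquad\text{for all } n .
\]
The loop $\tau^n\lambda_k$ is adapted to $(\tau^n\eta_k,A_k)$, and $A_j$ is parallel to $A_i$ in $T_{A_k}$. By Lemma \ref{lem:twist}, every $(i,k)$-loop has the class of some $\tau^n\lambda_k$, and hence that of $\lambda_j$. Exchanging $j$ and $k$ in this last step completes the proof.
\end{proof}

\begin{proposition}\label{prop:loop}
Let $\Theta\colon V\times V\to\cG$ be adapted to a frame of two blocks. Then $\Theta$ takes every loop of degree $(1,-1)$ to a null-homotopic loop in $\cG$.
\end{proposition}

\begin{proof}
Call the blocks $\iota_1$ and $\iota_2$. An extension $T\to T_{\iota_2}$ of $\iota_1$ may be isotoped so that it takes $B\cup C$ off the holes. By Lemma \ref{lem:gather}, and Lemma \ref{lem:isotopy} with $K$ empty, we may therefore homotope $\Theta$ so that the domain of $\iota_1$ contains $B$. We then do the same for $\iota_2$.

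Put $A_1=\iota_1(B)$ and $A_2=\iota_2(B)$. Their union does not separate $\Sigma$, since each is nonseparating in its own block. Join their tops by an arc in the complement of the annuli. Thicken this arc and the two tops to a pair of pants $P$, and let $A_3$ be a thin annulus outside $P$ whose top is the third boundary circle. The core of $A_3$ is a band sum of the cores of $A_1$ and $A_2$, so no two of the three annuli together separate $\Sigma$.

Now $\Theta(\cdot,v^1)$ is a $(1,2)$-loop and $\Theta(v^1,\cdot)$ is a $(2,1)$-loop. By Lemma \ref{lem:slide}, the loops of each type $(i,j)$ have a single class $[i,j]$. Lemmas \ref{lem:slide} and \ref{lem:switch} give
\[
[1,2]=[1,3]=[2,3]=[2,1].
\]
Thus the two circle factors have the same image in $\pi_1(\cG)$.
\end{proof}

\section{Cancelling a pair of fibers}

We now return to 4-manifolds, and find a disk of functions on a genus two surface which contains the two fibers to be cancelled.

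\cancellation*

\begin{proof}
Let $\Gamma_1$ and $\Gamma_2$ be fibers of type $\III$ of opposite sign, lying over the points $q_1$ and $q_2$. These points are distinct, since at most three singular points lie over any point.

\medskip\noindent\emph{The arc.}
Choose a short oriented arc $\gamma_i$ through $q_i$, transverse to the three fold surfaces, which passes from an octant with two circles to the opposite octant, with one circle. The component of $f^{-1}(\gamma_i)$ containing $\Gamma_i$ is a torus with three boundary circles. The singular set of $f$ has codimension two and $M$ is connected. So there is a path $\alpha$ of regular points which starts in the first torus, over the end of $\gamma_1$, and ends in the second torus, over the beginning of $\gamma_2$.

Since $f$ is a submersion along $\alpha$, we can put $f\circ\alpha$ in general position by perturbing $\alpha$. We may therefore assume that $\gamma_1$, $f\circ\alpha$ and $\gamma_2$ fit together into a smooth embedded arc $\gamma$. We may also assume that, away from $q_1$ and $q_2$, this arc meets the singular values only transversally and at simple fold points. Identify the interior of $\gamma$ with $\R$.

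The preimage $f^{-1}(\gamma)$ is an orientable surface, on which $f$ restricts to a Morse function $h_0$. The levels $\Gamma_1$ and $\Gamma_2$ lie in the same component of this surface, and every other level contains at most one critical point. Take an embedded path from $\Gamma_1$ to $\Gamma_2$ in the Reeb graph of $h_0$, and let $\Sigma$ be the preimage of a thin neighborhood of this path. That neighborhood is a tree, and a level with one critical point has a planar neighborhood. Hence $\Sigma$ has genus two and is bounded by regular level circles. Orient $\Sigma$, choose a thin collar, and define $\cF$ and $\cG$ as above.

Let $D\times\R$ be a thin tubular neighborhood of the interior of $\gamma$, where $D\subset\R^2$ is a disk about the origin. By transversality, $\Sigma$ extends to a product $D\times\Sigma\subset M$ on which
\[
f(u,p)=(u,h_u(p)).
\]
Since $h_0$ is regular on the collar, we may choose the product structure so that $h_u\in\cF$ for all $u$.

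\medskip\noindent\emph{The boundary loop.}
Near $\Gamma_i$, the function $h_0$ has the same graph as $F$ near its zero set, with one circle above and two below. By the Morse lemma and a flow along the edges, the two functions agree there up to diffeomorphisms of source and target. The source diffeomorphism may be taken to preserve orientation, because $F(x,y)=F(y,x)$. After reparametrizing $\gamma$, we thus have disjoint embeddings $\iota_i\colon\{|F|\leq1/4\}\to\Sigma$, missing the collar, such that $\iota_i(F^{-1}(0))=\Gamma_i$ and $h_0\circ\iota_i-F$ is constant. Each of the three annuli of $\{1/8<|F|<1/4\}$ contains a core circle along which $F$ is simple. Trimming along these circles makes $\iota_1$ and $\iota_2$ into blocks.

For small $u$, the function $h_u$ has three saddles in the block $\iota_i$. Project the vector of their values to $\Pi$, and let $L_i\colon\R^2\to\Pi$ be the derivative of the result at $u=0$. It is an isomorphism, since the three fold surfaces are in general position. Put
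\[
k_u=h_0+\sum_{i=1}^2\sum_{j=1}^3 L_i(u)_j\,\beta_j\circ\iota_i^{-1},
\]
where the summands are extended by zero. For $0\leq s\leq1$, the saddle values of $(1-s)h_u+sk_u$ in the block $\iota_i$ project to $L_i(u)+O(|u|^2)$. By Lemma \ref{lem:safe}, there is $r>0$ such that all of these functions are safe when $0<|u|\leq r$.

The loop $(h_u)_{|u|=r}$ is therefore homotopic in $\cG$ to $(k_u)_{|u|=r}$. Rescaling each $L_i(u)$ to have length $\varepsilon$ gives a further homotopy in $\cG$. It ends at the image of a loop of degree $(d_1,d_2)$ under a family $\Theta$ adapted to $(\iota_1,\iota_2)$, where $d_i=\pm1$ is the sign of $\det L_i$.

The same linear interpolation, on the whole disk $|u|\leq r$, keeps $\Gamma_i$ a fiber of type $\III$, and so does not change its sign. At $s=1$ the germ along $\Gamma_i$ is identified with that of the model map by $L_i\times\iota_i^{-1}$. If $d_1=d_2$, these two germs would be equivalent by a diffeomorphism preserving the orientation of $M$, and the two signs would agree. Hence $d_1=-d_2$. By Proposition \ref{prop:loop}, the loop $(h_u)_{|u|=r}$ is null-homotopic in $\cG$.

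\medskip\noindent\emph{The new map.}
Since $\cG$ is open in $\cF$, there is a smooth family $h'_u\in\cG$, for $|u|\leq r$, which equals $h_u$ when $|u|$ is near $r$. Let $Q=\{|u|\leq r\}\times\Sigma$. Define $f'(u,p)=(u,h'_u(p))$ on $Q$, and $f'=f$ elsewhere. This map is smooth, and linear interpolation shows that it is homotopic to $f$. Let $f''$ be a stable map very close to $f'$. It remains to count its fibers of type $\III$.

Obtain $Q'$ from $Q$ by slightly decreasing $r$ and removing half of the collar. We can do this so that $Q'$ is a union of fibers of $f'$ and $f'=f$ on a neighborhood of $M\setminus\operatorname{int}Q'$. A fiber of $f''$ that meets $Q'$ stays close to $Q'$. The first component of $f''$ on $Q$ is close to the projection to $u$. So such a fiber lies in a copy of $\Sigma$ close to some $\{u\}\times\Sigma$, where it is a level of a function close to $h'_u$. These functions $h'_u$ form a compact subset of $\cG$, so the fiber does not have type $\III$.

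Outside $Q'$, a cutoff shows that $f''$ agrees with a map $M\to N$ close to $f$. As $f$ is stable, that map is equivalent to $f$ by diffeomorphisms close to the identity. The only fibers of type $\III$ of $f$ in $Q$ are $\Gamma_1$ and $\Gamma_2$, which lie in the interior of $Q'$. So the fibers of type $\III$ of $f''$ correspond, with their signs, to those of $f$ other than $\Gamma_1$ and $\Gamma_2$.
\end{proof}

\section{Realizing the signature}

To prove the main theorem, we create more fibers than are needed and cancel the excess.

\realization*

\begin{proof}
Homotope the given map $M\to N$ to be constant on a ball. The domain $\{|v|\leq\varepsilon\}\times\{|F|\leq1/4\}$ of the model map is a product of a disk and a compact orientable surface, and so it embeds in $\R^4$ with either orientation. Embed $n_++n_-$ disjoint copies of it in the ball, oriented so that the model fiber is positive in $n_+$ copies and negative in the others. Identify the target of the model with a coordinate ball of $N$ about the constant value. Since that coordinate ball is convex, we can homotope our map, inside the ball in $M$, to agree with the model map on every copy.

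A sufficiently close stable approximation has at least $n_+$ positive and at least $n_-$ negative fibers of type $\III$. By Theorem \ref{thm:SY}, the two numbers are $n_++m$ and $n_-+m$ for some $m\geq0$. Apply Theorem \ref{thm:cancellation} $m$ times.
\end{proof}

Taking one of $n_+$ and $n_-$ to be zero, and using Theorem \ref{thm:SY} for the lower bound, we obtain the sharp count.

\minimum*

For example, the K3 surface has a stable map to $\R^3$ with exactly $16$ fibers of type $\III$. Connectedness is needed in Theorem \ref{thm:realization}, because Theorem \ref{thm:SY} applies to each component separately. For a disconnected manifold, mapping the components to disjoint balls shows that the least number is the sum of the absolute values of their signatures.

\end{document}
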